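\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\mathsf T}

\title{A Short Proof of the Sharp Bounds for\\ Guiduli's Hereditary Spectral Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guiduli asked how large the spectral radius of an $n$-vertex graph can be if every set of $s$ vertices spans at most $Ds^p$ edges. Cai, Zeng and Zhang recently answered this question for all $1<p\le2$, with sharp leading constants and a transition at $p=3/2$. We give a short elementary proof of their theorem. The main step bounds the adjacency form of a nonnegative vector by a product of two linear forms in its sorted entries. This one inequality replaces their graphon operator estimate, their two Hardy-type inequalities and their tail estimate. One rounding lemma then supplies the extremal graphs for the whole range $3/2\le p<2$. Apart from textbook facts, the only result quoted without proof is Hoeffding's inequality.
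\end{abstract}

\section{Introduction}

For a graph $G$, let $\lambda(G)$ be the largest eigenvalue of its adjacency matrix $A(G)$. Much of spectral extremal graph theory bounds $\lambda(G)$ when some subgraph is forbidden. Wilf \cite{Wilf} and Nikiforov \cite{Nikiforov} treated cliques, and Babai and Guiduli \cite{BG} treated complete bipartite graphs; see \cite{LNsurvey} for a survey. In his thesis, Guiduli \cite{Guiduli} considered hypotheses of another kind, which restrict the density of subgraphs. Two of his problems were settled by Li, Wang and Zhai \cite{LWZ} and by Liu and Ning \cite{LN}. This paper concerns a third.

\begin{problem}[Guiduli \cite{Guiduli}]\label{prob}
Let $G$ have $n$ vertices, and let each subgraph $H$ of $G$ have at most $c|V(H)|^2$ edges. Is $\lambda(G)\le2cn$? What happens for exponents smaller than $2$?
\end{problem}

Cai, Zeng and Zhang \cite{CZZ} solved Problem~\ref{prob} for every exponent $1<p\le2$. Following them, put
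\[
d_p(G)=\max_{\varnothing\ne S\subseteq V(G)}\frac{e(G[S])}{|S|^p},
\qquad
\Lambda_p(n)=\max_{|V(G)|=n,\ e(G)>0}\frac{\lambda(G)}{d_p(G)}.
\]
One of the constants in their answer is defined variationally.

\begin{definition}\label{def:C}
A \emph{finite kernel} is a pair $(a,K)$, where $a=(a_1,\dots,a_r)$ is a positive probability vector and $K$ is a nonzero symmetric nonnegative $r\times r$ matrix. Let $\lambda(a,K)$ be the largest eigenvalue of the matrix $(\sqrt{a_i}\,K_{ij}\sqrt{a_j})$. For $3/2<p<2$, put
\[
\Delta_p(a,K)=\max_{0\le s_i\le a_i,\ s\ne0}\frac{s^{\T}Ks}{(\sum_is_i)^p},
\qquad
\mathfrak C_p=\sup_{(a,K)}\frac{2\lambda(a,K)}{\Delta_p(a,K)}.
\]
\end{definition}

The quotient defining $\Delta_p$ is homogeneous of degree $2-p>0$ in $s$. Its maximum is therefore attained, and at a vector with $s_i=a_i$ for some $i$. It is positive, as $s=a$ shows.

\begin{theorem}[Cai, Zeng and Zhang \cite{CZZ}]\label{thm:main}
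For fixed $p$ and $n\to\infty$,
\[
\Lambda_p(n)=\begin{cases}
(A_p+o(1))\sqrt n,&1<p<3/2,\\[2pt]
\left(\frac{3\sqrt3}{4}+o(1)\right)\sqrt{n\log n},&p=3/2,\\[2pt]
(\mathfrak C_p+o(1))\,n^{p-1},&3/2<p<2,
\end{cases}
\]
and $\Lambda_2(n)=2n$ for all $n\ge2$. Here $0<\mathfrak C_p<\infty$, and $1/A_p$ is the maximum of $t/(t+1)^p$ over positive integers $t$, which is attained at $\lfloor1/(p-1)\rfloor$ or $\lceil1/(p-1)\rceil$.
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. It rests on the following inequality.

\begin{theorem}\label{thm:product}
Let $1<p<2$, let $G$ be an $n$-vertex graph, and put $w_i=i^{p-1}-(i-1)^{p-1}$ for $1\le i\le n$. If $x\in\mathbb R^{V(G)}$ has entries $x_1^*\ge\dots\ge x_n^*\ge0$, then
\begin{equation}\label{eq:product}
x^{\T}A(G)x\le3^pd_p(G)\Big(\sum_{i=1}^nx_i^*\Big)\Big(\sum_{i=1}^nw_ix_i^*\Big).
\end{equation}
Consequently,
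\begin{equation}\label{eq:spectral}
\lambda(G)\le\frac{3^p}{2}\,d_p(G)\left(\sqrt n\,\|w\|_2+n^{p-1}\right).
\end{equation}
\end{theorem}

Since $w_i$ has order $i^{p-2}$, the three growth rates in Theorem~\ref{thm:main} are just the three behaviours of the sum $\sum_{i\le n}i^{2p-4}$. At $p=3/2$, the bound \eqref{eq:spectral} already has the sharp constant.

\begin{corollary}\label{cor:explicit}
If $G$ has $n$ vertices and $d_p(G)\le D$, then
\[
\lambda(G)\le\begin{cases}
\frac{3\sqrt3}{4}\,D\sqrt n\left(\sqrt{\log n+4}+2\right),&p=3/2,\\[4pt]
\frac{3^p}{2}\left(1+\frac{p-1}{\sqrt{2p-3}}\right)Dn^{p-1},&3/2<p<2.
\end{cases}
\]
\end{corollary}

Several ideas below come from \cite{CZZ}: decomposing a vector into level sets and counting edges between nested sets; the use of stars and of $K_{q,qt}$ for $p<3/2$; random graphs with edge probabilities of order $i^{-1/2}$ for $p=3/2$; and, for $p>3/2$, random blow-ups and the passage to blocks of consecutive vertices, with its second-moment estimate. The endpoint $p=2$ is deduced in \cite{CZZ} from Wilf's theorem. We include the underlying argument of Motzkin and Straus \cite{MS} for completeness.

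The proof becomes shorter in two main ways. First, we bound the number of edges between nested sets by a symmetric expression of rank two, so that the sum over pairs of levels factors. This removes the graphon estimate and all the integral inequalities over level sets used in \cite{CZZ}. Second, we construct weighted graphs and round them with one lemma, whose spectral part needs only an expectation. This replaces the layered construction at $p=3/2$, with its auxiliary limits, and the matrix Bernstein inequality for $p>3/2$.

Comparisons between eigenvalues and sums over vertex sets have a longer history. In particular, Bollob\'as and Nikiforov \cite{BN} found a logarithmic gap between singular values and discrepancy, which is also caused by the vector $(i^{-1/2})$. The last factor in \eqref{eq:product} is a Lorentz sequence norm, and the step from \eqref{eq:product} to \eqref{eq:spectral} is Buzano's inequality \cite{Buzano}, whose known one-line proof we recall.

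\section{Notation and preliminaries}

Graphs are finite and simple, logarithms are natural unless a base is shown, $[n]=\{1,\dots,n\}$, and $\|\cdot\|$ is the Euclidean norm. Implied constants may depend on $p$. When $G$ is given, we write $A=A(G)$, $e(S)=e(G[S])$ and $\cE(X,Y)=\1_X^{\T}A\1_Y$. For disjoint $X$ and $Y$, the last quantity is the number $e(X,Y)$ of edges between them. A \emph{Perron vector} is a nonnegative unit eigenvector for $\lambda(G)$. A graph with an edge has $d_p(G)\ge2^{-p}\ge1/4$.

Since $w_i=(p-1)\int_{i-1}^iu^{p-2}\,du$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:w}
\sum_{i=k+1}^nw_i^2\le(p-1)^2\int_k^nu^{2p-4}\,du\qquad(0\le k\le n).
\end{equation}

\begin{lemma}\label{lem:nested}
Let $1<p<2$ and $D=d_p(G)$. If $\varnothing\ne X\subseteq Y\subseteq V(G)$, $|X|=i$ and $|Y|=j$, then
\[
\cE(X,Y)\le\frac{3^p}{2}D\left(i\,j^{p-1}+i^{p-1}j\right).
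\]
\end{lemma}

\begin{proof}
As $i\le j$, it suffices to prove $\cE(X,Y)\le\frac{3^p}2Di^{p-1}(i+j)$. Note that $\cE(X,Y)=2e(X)+e(X,Y\setminus X)$. If $j\le3i$, then
\[
\cE(X,Y)\le e(X)+e(Y)\le D\left(i^p+3^{p-1}i^{p-1}j\right),
\]
which is enough. If $j>3i$, split $Y\setminus X$ into $m=\lceil(j-i)/(2i)\rceil$ sets $Z_1,\dots,Z_m$ of size at most $2i$. Then $2\le m\le(i+j)/(2i)$, so
\[
\cE(X,Y)\le\sum_{\ell=1}^me(X\cup Z_\ell)\le\frac{i+j}{2i}\,D(3i)^p.\qedhere
\]
\end{proof}

The next lemma turns a weighted graph into a graph. We use Hoeffding's inequality \cite{Hoeffding}: if $Z$ is a sum of $N$ independent random variables with values in $[0,1]$, then $\mathbb P(Z\ge\E Z+\tau)\le e^{-2\tau^2/N}$ for $\tau>0$.

\begin{lemma}\label{lem:round}
Let $3/2\le p<2$ and $n\ge2$. Let $P$ be a symmetric $n\times n$ matrix with entries in $[0,1]$ such that $\frac12\1_S^{\T}P\1_S\le D|S|^p$ for all $S\subseteq[n]$. Then
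\[
\Lambda_p(n)\ge\frac{\lambda_{\max}(P)-2}{D+\sqrt{\log n}}.
\]
\end{lemma}

\begin{proof}
We may assume $\lambda_{\max}(P)>2$. Form $G$ on $[n]$ by joining distinct vertices $u,v$ with probability $P_{uv}$, independently. A set $S$ of size $s\ge2$ has $\E e(S)\le Ds^p$ and contains at most $s^2/2$ pairs, so
\[
\mathbb P\left(e(S)\ge Ds^p+s^{3/2}\sqrt{\log n}\right)\le n^{-4s}.
\]
Since $s^{3/2}\le s^p$, the event $d_p(G)>D+\sqrt{\log n}$ has probability at most $\sum_{s=2}^nn^sn^{-4s}\le1/n$. As $\lambda(G)\le n$, this event contributes at most $1$ to $\E\lambda(G)$.

Let $x$ be a unit eigenvector for $\lambda_{\max}(P)$. The matrix $\E A$ is $P$ with its diagonal removed, so $\E\lambda(G)\ge x^{\T}(\E A)x\ge\lambda_{\max}(P)-1$. Hence some outcome has both $d_p(G)\le D+\sqrt{\log n}$ and $\lambda(G)\ge\lambda_{\max}(P)-2>0$.
\end{proof}

The last lemma goes in the opposite direction, from a graph to a finite kernel.

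\begin{lemma}\label{lem:block}
Let $3/2<p<2$, let $M$ be a positive integer, and let $G$ be an $n$-vertex graph with $\lambda(G)\ge M\sqrt n$. Then some finite kernel $(a,K)$ satisfies
\[
\frac{\lambda(G)}{d_p(G)}\le\left(1+\frac1M\right)^2(n+M)^{p-1}\,\frac{2\lambda(a,K)}{\Delta_p(a,K)}.
\]
\end{lemma}

\begin{proof}
Let $D=d_p(G)$ and let $x$ be a Perron vector. Each entry satisfies $\lambda(G)x_v\le\|x\|_1\le\sqrt n$, so $x_v\le1/M$. Add fewer than $M$ isolated vertices, with entry $0$, to make the order $N=rM$ for an integer $r$. This changes neither $\lambda(G)$ nor $D$. List the vertices in nonincreasing order of $x_v$, and cut the list into blocks $V_1,\dots,V_r$ of size $M$. Put $a_i=1/r$ and $K_{ij}=\cE(V_i,V_j)/M^2$.

Let $\xi_i$ be the largest entry of $x$ on $V_i$, and let $y$ equal $\xi_i$ on $V_i$. Since $M\xi_{i+1}^2\le\sum_{v\in V_i}x_v^2$, we have $M\|\xi\|^2\le M\xi_1^2+1\le1+1/M$. As $y\ge x$ entrywise and $\lambda_{\max}(K)=r\lambda(a,K)$,
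\begin{equation}\label{eq:block1}
\lambda(G)\le y^{\T}Ay=M^2\xi^{\T}K\xi\le(1+1/M)\,N\lambda(a,K).
\end{equation}

Now let $s$ attain $\Delta_p(a,K)$, with $s_i=1/r$ for some $i$. Choose a random set $R$ by taking each vertex of $V_j$ with probability $rs_j$, independently. Then $\sigma=\E|R|=N\sum_js_j\ge M$ and $\E|R|^2\le\sigma^2+\sigma$. By Jensen's inequality,
\[
N^2s^{\T}Ks=2\,\E e(R)\le2D\,\E|R|^p\le2D(\sigma^2+\sigma)^{p/2}\le2D(1+1/M)\,\sigma^p.
\]
Thus $\Delta_p(a,K)\le2D(1+1/M)N^{p-2}$. Multiply this by \eqref{eq:block1} and use $N\le n+M$.
\end{proof}

\section{Proof of the main theorem and finite consequences}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let $D=d_p(G)$ and label the vertices so that $x_i=x_i^*$. Put $x_{n+1}=0$ and $\delta_i=x_i-x_{i+1}\ge0$, so that $x=\sum_i\delta_i\1_{[i]}$. The bound in Lemma~\ref{lem:nested} is symmetric in $i$ and $j$, so
\[
x^{\T}Ax=\sum_{i,j}\delta_i\delta_j\,\cE([i],[j])\le3^pD\Big(\sum_ii\,\delta_i\Big)\Big(\sum_ii^{p-1}\delta_i\Big).
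\]
Summation by parts turns the last two sums into $\sum_ix_i$ and $\sum_iw_ix_i$. This proves \eqref{eq:product}.

Now let $x$ be a Perron vector, labelled as above. The matrix $2xx^{\T}-I$ is orthogonal, so
\[
2\langle\1,x\rangle\langle w,x\rangle-\langle\1,w\rangle=\big\langle(2xx^{\T}-I)\1,w\big\rangle\le\sqrt n\,\|w\|.
\]
Since $\langle\1,w\rangle=n^{p-1}$, inequality \eqref{eq:spectral} follows from \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
For $p=3/2$, use $w_1=1$ and \eqref{eq:w} with $k=1$ to get $\|w\|^2\le1+\frac14\log n$. For $p>3/2$, use \eqref{eq:w} with $k=0$ to get $\|w\|^2\le(p-1)^2n^{2p-3}/(2p-3)$. Substitute these into \eqref{eq:spectral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $1<p<3/2$]
The function $u/(u+1)^p$ increases on $[0,1/(p-1)]$ and decreases afterwards, which locates its integer maximum. Fix a positive integer $t$ with $t/(t+1)^p=1/A_p$. For $n>t$, the star $K_{1,n-1}$ has $d_p=1/A_p$ and $\lambda=\sqrt{n-1}$. Hence $\Lambda_p(n)\ge A_p\sqrt{n-1}$.

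For the upper bound, let $G$ have $n$ vertices and at least one edge. Let $D=d_p(G)$, let $x$ be a Perron vector, and put $k=\lceil\frac12\log_2n\rceil$. Let $H$ consist of $k$ vertices with the largest entries, and let $T=V(G)\setminus H$. Write $x=y+z$, with $y$ supported on $H$ and $z$ on $T$. By Cauchy--Schwarz, $y^{\T}Ay\le\|y\|_1^2\le k$ and $2y^{\T}Az\le2\sqrt{e(H,T)}\,\|y\|\|z\|\le\sqrt{e(H,T)}$. So
\begin{equation}\label{eq:split}
\lambda(G)\le k+\sqrt{e(H,T)}+z^{\T}Az.
\end{equation}
Every entry of $z$ is at most $k^{-1/2}$, and $\sum_{i\le k}w_i=k^{p-1}$. By \eqref{eq:w},
\[
\sum_iw_iz_i^*\le k^{p-3/2}+\Big(\sum_{i>k}w_i^2\Big)^{1/2}=O(k^{p-3/2}).
\]
Since $\|z\|_1\le\sqrt n$, inequality \eqref{eq:product} gives $z^{\T}Az=O(Dk^{p-3/2}\sqrt n)$.

We bound $e(H,T)$ by counting common neighbours. Let $q$ be the largest positive integer with $K_{q,qt}\subseteq G$, or $q=0$ if there is none. If $q\ge1$, then
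\[
D\ge\frac{q^2t}{(q+qt)^p}=\frac{q^{2-p}}{A_p}\ge\frac{\sqrt q}{A_p},
\]
so $\sqrt q\le A_pD$ in all cases. Each $(q+1)$-subset of $H$ has fewer than $(q+1)t\le kt$ common neighbours. Thus at most $2^kkt$ vertices have more than $q$ neighbours in $H$, and
\[
e(H,T)\le qn+2^kk^2t\le(A_pD)^2n+2k^2t\sqrt n.
\]
As $D\ge1/4$, inequality \eqref{eq:split} now yields
\[
\frac{\lambda(G)}D\le A_p\sqrt n+O(kn^{1/4})+O(k^{p-3/2}\sqrt n)=(A_p+o(1))\sqrt n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p=3/2$]
The upper bound is in Corollary~\ref{cor:explicit}. For the lower bound, let $n$ be large, $L=\log n$ and $m=\lfloor n/L\rfloor$. Define
\[
P_{ij}=P_{ji}=\frac{L}{\sqrt{i+L^2}}\le1\qquad(1\le i\le m<j\le n),
\]
and let all other entries of $P$ be zero. The two off-diagonal blocks have rank one, so
\[
\lambda_{\max}(P)^2=(n-m)\sum_{i=1}^m\frac{L^2}{i+L^2}=nL^2\big(L-O(\log L)\big).
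\]
If $S$ has $\alpha$ elements in $[m]$ and $\beta$ elements outside $[m]$, then
\[
\frac12\1_S^{\T}P\1_S\le\beta\sum_{i=1}^\alpha\frac L{\sqrt i}\le2L\beta\sqrt\alpha\le\frac{4L}{3\sqrt3}\,|S|^{3/2}.
\]
The last step is the AM--GM inequality $\alpha(\beta/2)^2\le((\alpha+\beta)/3)^3$. By Lemma~\ref{lem:round},
\[
\Lambda_{3/2}(n)\ge\frac{L\sqrt{n(L-O(\log L))}-2}{4L/(3\sqrt3)+\sqrt L}=\frac{3\sqrt3}4\sqrt{n\log n}-O(\sqrt n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $3/2<p<2$]
Fix a finite kernel $(a,K)$. Scaling $K$ does not change the quotient in Definition~\ref{def:C}, so assume all $K_{ij}\le1$. For large $n$, take disjoint sets $V_i\subseteq[n]$ of sizes $\lfloor a_in\rfloor$. Put $P_{uv}=K_{ij}$ for $u\in V_i$ and $v\in V_j$, and let all other entries of $P$ be zero. The nonzero eigenvalues of $P$ are those of the $r\times r$ matrix $(\sqrt{|V_i|}\,K_{ij}\sqrt{|V_j|})$, so $\lambda_{\max}(P)=(1+o(1))n\lambda(a,K)$. For $S\subseteq[n]$, put $s_i=|S\cap V_i|/n\le a_i$. Then
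\[
\1_S^{\T}P\1_S=n^2s^{\T}Ks\le n^{2-p}\Delta_p(a,K)\,|S|^p.
\]
Since $\sqrt{\log n}=o(n^{2-p})$, Lemma~\ref{lem:round} gives $\liminf\Lambda_p(n)/n^{p-1}\ge2\lambda(a,K)/\Delta_p(a,K)$. Taking the supremum over kernels, we obtain $\liminf\Lambda_p(n)/n^{p-1}\ge\mathfrak C_p$. By Corollary~\ref{cor:explicit}, $\mathfrak C_p$ is therefore finite. The kernel with $r=1$ shows that $\mathfrak C_p\ge2$.

Conversely, let $G$ have $n$ vertices and at least one edge, and put $M=\lceil\log n\rceil$. If $\lambda(G)<M\sqrt n$, then $\lambda(G)/d_p(G)\le4M\sqrt n=o(n^{p-1})$. Otherwise Lemma~\ref{lem:block} gives
\[
\frac{\lambda(G)}{d_p(G)}\le\left(1+\frac1M\right)^2(n+M)^{p-1}\mathfrak C_p=(\mathfrak C_p+o(1))\,n^{p-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p=2$]
Among the probability vectors maximizing $y^{\T}Ay$, choose one whose support $S$ is smallest. If two vertices of $S$ were nonadjacent, the form would be affine under shifts of weight between them. We could then move all the weight of one to the other without decreasing the form, contrary to the choice of $S$. So $S$ is a clique, and
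\[
y^{\T}Ay=1-\|y\|^2\le1-\frac1{|S|}=\frac{2e(S)}{|S|^2}\le2d_2(G).
\]
A Perron vector $x$ therefore satisfies $\lambda(G)=x^{\T}Ax\le2d_2(G)\|x\|_1^2\le2d_2(G)n$. Equality holds for $K_n$, which has $\lambda=n-1$ and $d_2=(n-1)/(2n)$.
\end{proof}

\section{Concluding remarks}

The proof gives slightly more than Theorem~\ref{thm:main}. At the critical exponent it shows that
\[
\Lambda_{3/2}(n)=\frac{3\sqrt3}4\sqrt{n\log n}+O(\sqrt n),
\]
and above the critical exponent it gives the explicit bounds
\[
2\le\mathfrak C_p\le\frac{3^p}2\left(1+\frac{p-1}{\sqrt{2p-3}}\right).
\]
We have not reproved the graphon operator estimate of \cite{CZZ}, which is a separate result and is not needed here. Their question of whether $\mathfrak C_p$ has a closed form is also not settled by our argument.

\begin{thebibliography}{99}

\bibitem{BG} L.~Babai and B.~Guiduli, Spectral extrema for graphs: the Zarankiewicz problem, \emph{Electron. J. Combin.} 16 (2009), R123.

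\bibitem{BN} B.~Bollob\'as and V.~Nikiforov, Hermitian matrices and graphs: singular values and discrepancy, \emph{Discrete Math.} 285 (2004), 17--32; arXiv:math/0404559.

\bibitem{Buzano} M.~L.~Buzano, Generalizzazione della diseguaglianza di Cauchy--Schwarz, \emph{Rend. Sem. Mat. Univ. Politec. Torino} 31 (1974), 405--409.

\bibitem{CZZ} D.~Cai, J.~Zeng and X.-D.~Zhang, Sharp bounds for Guiduli-type hereditary spectral problems, arXiv:2606.08913, 2026.

\bibitem{Guiduli} B.~Guiduli, \emph{Spectral Extrema for Graphs}, Ph.D. thesis, University of Chicago, 1996.

\bibitem{Hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{LWZ} R.~Li, A.~Wang and M.~Zhai, Spectral radius of graphs with size constraints: resolving a conjecture of Guiduli, arXiv:2412.06375, 2024.

\bibitem{LNsurvey} L.~Liu and B.~Ning, Unsolved problems in spectral graph theory, \emph{Oper. Res. Trans.} 27 (2023), 33--60.

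\bibitem{LN} L.~Liu and B.~Ning, On spectral Tur\'an theorems: confirming a conjecture of Guiduli and two problems of Nikiforov, arXiv:2605.05048, 2026.

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Nikiforov} V.~Nikiforov, Bounds on graph eigenvalues II, \emph{Linear Algebra Appl.} 427 (2007), 183--189.

\bibitem{Wilf} H.~S.~Wilf, Spectral bounds for the clique and independence numbers of graphs, \emph{J. Combin. Theory Ser. B} 40 (1986), 113--117.

\end{thebibliography}
\end{document}
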